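\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\a}{\mathsf{a}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Splitting theorems by geodesics and parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursztyn, Lima and Meinrenken established normal forms around transversals for
involutive anchored vector bundles, Lie algebroids and Dirac structures. We give
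short proofs of these theorems, including their equivariant versions. The
starting point is that an Euler-like vector field $X$ satisfies $\nabla_XX=X$
for a suitable connection. Its trajectories are then geodesics, its tubular
neighborhood is an exponential map, and the normal form is obtained from
parallel transport by one integration.
\end{abstract}
\maketitle

\section{Introduction}

Poisson structures, Lie algebroids and Dirac structures all define singular
foliations, and each is locally trivial in the direction of the leaves. This is
the content of the splitting theorems of Weinstein \cite{We83} for Poisson
manifolds, of Dufour, Fernandes and Weinstein \cite{Du,Fe,We00} for Lie
algebroids, and of Blohmann \cite{Bl} for Dirac structures. Frejlich and
M\u{a}rcu\c{t} \cite{FM1} extended the Poisson case from points to transversals.

The general result is due to Bursztyn, Lima and Meinrenken
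\cite[Theorems 3.13, 4.1 and 5.1]{BLM}. Let $E\to M$ be an involutive anchored
vector bundle, a Lie algebroid or a Dirac structure, and let $i\colon N\to M$ be
a submanifold transverse to the anchor, with normal bundle
$p\colon\nu_N\to N$. Then $E$ is isomorphic near $N$ to $p^!i^!E$, up to an
explicit $B$-field in the Dirac case. The isomorphism is defined over all of
$\nu_N$. It is determined by a lift to $E$ of an Euler-like vector field $X$,
and it inherits the symmetries of that lift.

The difficulty lies in the equation $t\dot\gamma=X(\gamma)$ and its lift to $E$.
Both are singular at $t=0$, which is where the model $p^!i^!E$ appears. The
existing proofs proceed as follows.
\begin{enumerate}
\item In \cite{BLM}, $X$ is linearized by a Moser argument in an auxiliary
tubular neighborhood; see also \cite{Me}. This result is applied again on the
total space of $E$, by means of the double vector bundle $\nu(E,i^!E)$. The
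Dirac case uses the integration of Courant automorphisms.
\item Haj Saeedi Sadegh and Higson \cite{HH} remove the singularity by passing
to the deformation space of $(M,N)$. Bischoff, Bursztyn, Lima and Meinrenken
\cite{BBLM} pull $E$ back to that space and trivialize the resulting family by
a flow.
\item Frejlich \cite{Fr} pulls a Lie algebroid back to $\nu_N\times[0,1]$, and
Frejlich and M\u{a}rcu\c{t} \cite{FM2} treat Dirac structures by dual pairs.
These arguments give a normal form on some neighborhood of the zero section,
and do not start from a prescribed Euler-like vector field.
\end{enumerate}

In this paper we stay on $M$ and absorb the singular terms into connections.
There are two steps. First, Taylor's formula gives a connection on $TM$ with
$\nabla_XX=X$. For this connection the solutions of $t\dot\gamma=X(\gamma)$ are
geodesics,
\[ \gamma(t)=\exp_m\big((t-1)X_m\big),\qquad m=\gamma(1), \]
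and nothing is singular at $t=0$. Second, the lift of $X$ to $E$ differs from a
covariant derivative by a term that factors through the anchor. The anchor of a
trajectory in $E$ is known from the first step, so the trajectory itself is
given by an explicit integral, visibly smooth at $t=0$. All three normal forms
are read off from this. We need no Moser argument, deformation space, double
vector bundle or interpolating family of pull-backs, and we do not assume the
tubular neighborhood theorem.

To our knowledge these two steps are new, but their setting is not. The use of
Euler-like vector fields, the construction of their lifts, and the description
of the isomorphism as a limit of the lifted flow come from \cite{BLM}; no result
of that paper is used. Recovering a vector bundle from the velocities at $t=0$
of a contraction goes back to Grabowski and Rotkiewicz \cite{GR}. Closest to the
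first step is a note of Gao \cite{Ga}, who goes in the opposite direction: he
starts from a tubular neighborhood embedding and realizes its germ as a normal
exponential map. The integral in the second step is akin to the formula of
Crainic and Fernandes \cite{CF} for variations of Lie algebroid paths.

Section \ref{sec:euler} carries out the first step and Section
\ref{sec:anchored} the second. Lie algebroids and Dirac structures follow in
Sections \ref{sec:la} and \ref{sec:dirac}.

\section{Euler-like vector fields and connections}\label{sec:euler}

\subsection{Notation and conventions}
Submanifolds $i\colon N\to M$ are embedded. We write $\kappa_t$ for
multiplication by $t$ on the normal bundle $p\colon \nu_N\to N$, and $\E$ for
its Euler vector field.

Flows are parametrized multiplicatively. Thus a complete vector field $X$
defines diffeomorphisms $\lambda_t$, $t>0$, by
\[ t\tfrac{d}{dt}\lambda_t(m)=X(\lambda_t(m)),\qquad \lambda_1=\id, \]
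and $\lambda_{st}=\lambda_s\circ\lambda_t$. The flow of $\E$ is $\kappa_t$.

A \emph{derivation} of a vector bundle $E\to M$, with \emph{symbol} $X$, is a
linear operator $D$ on $\Gamma(E)$ with $D(f\sigma)=fD\sigma+X(f)\sigma$.
Derivations correspond to infinitesimal automorphisms $\wt X$ of $E$ lifting
$X$. If $X|_N=0$, then $D$ restricts to an endomorphism $D|_N$ of $E|_N$, and
the value of $\wt X$ at $\xi\in E|_N$ is the vertical vector $-D|_N(\xi)$.

For complete $X$, the flow of $D$ is the family of bundle automorphisms
$\Lambda_t$ over $\lambda_t$ with $\Lambda_1=\id$ and
\[ t\tfrac{d}{dt}\Lambda_t^*\sigma=\Lambda_t^*D\sigma,\qquad\text{where}\quad
\Lambda_t^*\sigma=\Lambda_t^{-1}\circ\sigma\circ\lambda_t. \]
It exists for all $t>0$, since the equation is linear along each trajectory of
$X$, and it preserves any anchor, Lie bracket or subbundle that $D$ preserves.
The flow of a Lie derivative $\L_X$ is the natural lift of $\lambda_t$, and the
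flow of a covariant derivative $\nabla_X$ is parallel transport. If $D=D'-C$ for
a bundle endomorphism $C$, and $\Lambda_t'$ is the flow of $D'$, then
differentiating
$(\Lambda'_t)^*\sigma=(\Lambda_t')^{-1}\Lambda_t\,\Lambda_t^*\sigma$ gives the
variation of constants formula
\begin{equation}\label{eq:vc}
(\Lambda'_t)^{-1}\Lambda_t\xi=\xi-\int_t^1(\Lambda'_s)^{-1}C\Lambda_s\xi\ \frac{ds}{s},
\qquad \xi\in E,\ t>0.
\end{equation}

\subsection{Adapted connections}
A vector field $X$ with $X|_N=0$ has a derivative $\d X$ along $N$. This is an
endomorphism of $TM|_N$ which vanishes on $TN$.

\begin{definition}[\cite{BLM}]
A complete vector field $X$ with $X|_N=0$ is \emph{Euler-like} along $N$ if
$\d X$ induces the identity on $\nu_N=TM|_N/TN$.
\end{definition}

In this case $\d X$ is a projection with kernel $TN$. We use it to identify
\[ \nu_N=\{v\in TM|_N:\ \d X(v)=v\}. \]

\begin{lemma}\label{lem:conn}
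Let $X$ be Euler-like along $N$. Then $M_0=N\cup\{X\neq0\}$ is open, and the
following hold over $M_0$.
\begin{enumerate}
\item[(a)] There is a connection on $TM$ with $\nabla_XX=X$.
\item[(b)] Every derivation $D$ of a vector bundle, with symbol $X$ and with
$D|_N=0$, is of the form $\nabla_X$ for some connection on that bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a point of $N$, take coordinates $(x,y)$ with $N=\{x=0\}$, and put
$u^j=\d x^j(X)$. Along $N$ we have $u^j=0$ and $\d u^j=\d x^j$. Hence $(u,y)$
are also coordinates near the point, with $N=\{u=0\}$. In particular, $M_0$ is
open.

A section $\sigma$ of a vector bundle over $M_0$ that vanishes along $N$ can be
written as $A(X)$, with $A$ a bundle-valued tensor. If its derivative also
vanishes along $N$, it can be written as $A(X,X)$. Indeed, by a partition of
unity these claims are local. They are clear where $X\ne0$, and near $N$ they
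are Taylor's formulas $\sigma=\sum u^j\sigma_j$ and
$\sigma=\sum u^ju^k\sigma_{jk}$.

Now start with any connection $\nabla^0$. In (a), the vector field
$\nabla^0_XX-X$ vanishes along $N$, and so does its derivative
$(\d X-\id)\circ\d X$. Write it as $A(X,X)$ and take $\nabla=\nabla^0-A$. In
(b), write the endomorphism $D-\nabla^0_X$ as $A(X)$ and take
$\nabla=\nabla^0+A$.
\end{proof}

\subsection{Tubular neighborhood embeddings}
By a \emph{tubular neighborhood embedding} we mean an embedding
$\psi\colon\nu_N\to M$ that induces the identity on $N$ and on its normal
bundle. Apart from the description by $\exp$, the next statement is
\cite[Proposition 2.7]{BLM}.

\begin{theorem}\label{th:euler}
If $X$ is Euler-like along $N$, then exactly one tubular neighborhood embedding
$\psi$ relates $\E$ to $X$, that is, satisfies
$\psi\circ\kappa_t=\lambda_t\circ\psi$ for $t>0$. It is the restriction to
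$\nu_N$ of the exponential map of any connection as in Lemma
\ref{lem:conn}\textup{(a)}. It is equivariant for every group action preserving
$N$ and $X$.
\end{theorem}

\begin{proof}
For $m\in M_0$, the curve $\gamma_m(t)=\lambda_t(m)$ stays in $M_0$. Its
velocity is $X/t$, so its acceleration is $(\nabla_XX-X)/t^2=0$. It is therefore
the geodesic $\exp_m((t-1)X_m)$. Let $U\subseteq M_0$ be the open set of those
$m$ for which this geodesic extends to $t=0$. Then $U$ contains $N$, and it is
invariant under the flow because $\gamma_{\lambda_s(m)}(t)=\gamma_m(st)$.

Let $m\in U$. At $t=0$, the identity $t\dot\gamma_m=X(\gamma_m)$ gives
$\gamma_m(0)\in N$, and its derivative gives
$\dot\gamma_m(0)=\d X(\dot\gamma_m(0))$. So we have a smooth map
\[ \varphi\colon U\to\nu_N,\quad m\mapsto\dot\gamma_m(0),\qquad\text{with}\quad
\exp\circ\,\varphi=\id_U,\quad \varphi\circ\lambda_s=\kappa_s\circ\varphi. \]
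By the first relation and equality of dimensions, $\varphi$ is a diffeomorphism
onto an open set. This set contains the zero section, and by the second relation
it is invariant under all $\kappa_s$, $s>0$. Hence it is all of $\nu_N$, and
$\psi=\varphi^{-1}=\exp|_{\nu_N}$ has the required properties.

If $\psi'$ is another such embedding, then $\psi'(tv)=\lambda_t(\psi'(v))$. This
lies in $U$ for small $t$, so $\psi'(v)\in U$. Differentiating at $t=0$ gives
$\varphi(\psi'(v))=v$, so $\psi'=\psi$. Equivariance follows from uniqueness.
\end{proof}

\begin{example}
For $X=\sin x\,\partial_x$ on $\R$ and $N=\{0\}$, the connection is
$\nabla_{\partial_x}\partial_x=\tan(x/2)\,\partial_x$. Its exponential map at
$0$ is $\psi(v)=2\arctan(v/2)$, with image $U=(-\pi,\pi)$.
\end{example}

\section{Anchored vector bundles}\label{sec:anchored}

\subsection{Basic definitions}
An \emph{anchor} on a vector bundle $E\to M$ is a bundle map $\a\colon E\to TM$
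over the identity. Morphisms of anchored vector bundles are bundle maps that
intertwine the anchors with the tangent map of the base map. We call $E$
\emph{involutive} if $\a(\Gamma(E))$ is closed under the Lie bracket. If
$f\colon Q\to M$ is transverse to $\a$, then
\[ f^!E=\{(v,\zeta)\in TQ\times E:\ Tf(v)=\a(\zeta)\} \]
is a vector bundle over $Q$ of rank $\operatorname{rk}E+\dim Q-\dim M$, with
anchor $(v,\zeta)\mapsto v$.

\subsection{Transversals}
A submanifold $i\colon N\to M$ transverse to $\a$ is called a
\emph{transversal}. For a transversal, $i^!E=\a^{-1}(TN)$ is the kernel of the
surjection $E|_N\to\nu_N$, and $p^!i^!E=(i\circ p)^!E$.

Whenever an Euler-like vector field is to be constructed, we take $N$ to be
closed. This costs nothing, since one may delete $\overline N\setminus N$ from
$M$.\footnote{Such a convention is implicit in \cite{BLM}: no vector field on
$\R$ is Euler-like along $\{1/n:\ n\ge1\}$.} For a proper action of a Lie group
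$G$ on $M$ we use two standard facts. There is a complete invariant Riemannian
metric \cite{Ka}. There is also a smooth function $\chi\ge0$ with
$\int_G\chi(g^{-1}m)\,dg=1$ for left Haar measure, the integrand having compact
support locally uniformly in $m$ \cite[Section 2.1]{Cr}. \emph{Averaging} a
section or a derivation $s$ means forming the invariant object
$\int_Gg\cdot(\chi s)\,dg$. This is patching by a partition of unity indexed by
$G$.

\begin{lemma}\label{lem:eps}
For any transversal $N$ there is a section $\epsilon\in\Gamma(E)$, vanishing
along $N$, with $\a(\epsilon)$ Euler-like. It can be chosen invariant under a
Lie group that acts on $(E,\a)$, properly on $M$ and preserving $N$.
\end{lemma}

\begin{proof}
Ignore completeness at first. In coordinates with $N=\{x=0\}$, take
$\epsilon=\sum x^je_j$, where the sections $e_j$ satisfy
$\a(e_j)\equiv\partial/\partial x^j$ modulo $TN$ along $N$. Away from $N$, take
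$\epsilon=0$. The required conditions survive patching and averaging. Finally,
divide $\epsilon$ by $1+|\a(\epsilon)|^2$, using a complete (invariant) metric.
This factor is $1$ on $N$, and the new vector field is bounded, hence complete.
\end{proof}

\subsection{Normal form theorem}
Call a derivation $D$ of $E$ \emph{admissible} for the transversal $N$ if its
symbol $X$ is Euler-like along $N$ and
\begin{equation}\label{eq:adm}
\a\circ D=\L_X\circ\a,\qquad D|_N=0\ \text{ on }\ i^!E.
\end{equation}
The conditions \eqref{eq:adm} say that $\wt X$ is an infinitesimal automorphism
of $(E,\a)$ vanishing along $i^!E$. The following is thus
\cite[Theorem 3.13]{BLM}.

\begin{theorem}\label{th:anchored}
Let $N$ be a transversal for an anchored vector bundle $(E,\a)$.
\begin{enumerate}
\item[(a)] If $E$ is involutive, it has an admissible derivation.
\item[(b)] Every admissible derivation $D$ determines an isomorphism of anchored
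vector bundles $\wt\psi\colon p^!i^!E\to E|_U$. Its base map is the tubular
neighborhood embedding $\psi\colon\nu_N\to U$ of the symbol of $D$.
\end{enumerate}
Suppose that a Lie group acts on $(E,\a)$, preserving $N$. If the action on $M$
is proper, the derivation in \textup{(a)} can be chosen invariant. If $D$ is
invariant, then $\wt\psi$ is equivariant.
\end{theorem}

When $\nu_N=N\times S$ is trivial, the model is the product $i^!E\times TS$.
The local splitting at a point $m$ is the case of a small $N$ through $m$, with
$T_mN$ complementary to $S=\a(E_m)$.

\subsection{Proof of Theorem \ref{th:anchored}}
(a) Take $\epsilon$ from Lemma \ref{lem:eps}, and put $X=\a(\epsilon)$. In a
local frame, write $\epsilon=\sum f^je_j$, so that $f^j|_N=0$. By involutivity
there are sections $c_{jk}$ with $\a(c_{jk})=[\a(e_j),\a(e_k)]$. Define a local
derivation with symbol $X$ by
\begin{equation}\label{eq:D}
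De_k=\sum_j\Big(f^jc_{jk}-\big(\a(e_k)f^j\big)\,e_j\Big).
\end{equation}
Then $\a(De_k)=[X,\a(e_k)]$ and $D|_N(\xi)=-\sum_j(\a(\xi)f^j)e_j$, which gives
\eqref{eq:adm}. These conditions survive patching and, for invariant $\epsilon$,
averaging.

\smallskip
(b) Restrict to $U$, and identify $U$ with $\nu_N$ by Theorem \ref{th:euler}.
Then $\lambda_t=\kappa_t$ is defined for $t=0$ as well, with
$\kappa_0=i\circ p$.

Since $D|_N$ vanishes on the kernel of $E|_N\to\nu_N$, there is a bundle map
$\ell\colon TU\to E|_U$ with $\ell|_{TN}=0$ and $D|_N=-\ell\circ\a|_N$. By Lemma
\ref{lem:conn}(b), applied to $D+\ell\circ\a$, there is a connection on $E|_U$
with
\[ D=\nabla_X-\ell\circ\a. \]
Let $P_t\colon E_m\to E_{\kappa_t(m)}$ be its parallel transport along rays.
These are linear isomorphisms, smooth in $(t,m)$ for all $t\geq 0$. The flow of
$D$ satisfies $\a\circ\Lambda_t=T\kappa_t\circ\a$, so \eqref{eq:vc} becomes
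\begin{equation}\label{eq:key}
P_t^{-1}\Lambda_t\xi=\xi-\int_t^1P_s^{-1}\,\ell\big(T\kappa_s(\a(\xi))\big)\ \frac{ds}{s}.
\end{equation}
The expression $\ell(T\kappa_s(\a(\xi)))$ is smooth in $(s,\xi)$. It vanishes at
$s=0$, because $T\kappa_0$ takes values in $TN$. Hence the integrand is smooth,
and $\Lambda_t$ extends smoothly to $t=0$.

By continuity $\a\circ\Lambda_0=T\kappa_0\circ\a$, so we have a morphism of
anchored vector bundles
\begin{equation}\label{eq:iso}
E|_U\to\kappa_0^!E=p^!i^!E,\qquad \xi\mapsto(\a(\xi),\Lambda_0\xi).
\end{equation}
It is injective, since \eqref{eq:key} gives $\Lambda_0\xi=P_0\xi$ whenever
$\a(\xi)=0$. The ranks agree, so it is an isomorphism, and we let $\wt\psi$ be
its inverse. The maps $\psi$ and $\Lambda_0=\lim_{t\to0}\Lambda_t$ depend only
on $D$. Therefore $\wt\psi$ is equivariant if $D$ is invariant. \qed

\begin{remark}
The map $\wt\psi$ is the one constructed in \cite{BLM}. Setting $t=0$ in
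\eqref{eq:key} expresses it in closed form:
\[ \wt\psi(v,\zeta)=P_0^{-1}\zeta+\int_0^1P_s^{-1}\,\ell\big(T\kappa_s(v)\big)\ \frac{ds}{s}. \]
\end{remark}

\section{Lie algebroids}\label{sec:la}

Let $E$ be a Lie algebroid. For $f\colon Q\to M$ transverse to the anchor, the
bracket on $f^!E$ is the one that makes it a Lie subalgebroid of $TQ\times E$
\cite[Chapter 4]{Ma}. Recall also that a bundle map between Lie algebroids is a
morphism if and only if pull-back of forms commutes with the Lie algebroid
differentials \cite{Va}. The next result is \cite[Theorem 4.1]{BLM}.

\begin{theorem}\label{th:la}
Let $N$ be a transversal for the Lie algebroid $E$, and let
$\epsilon\in\Gamma(E)$ vanish along $N$, with $\a(\epsilon)$ Euler-like. Then
$D=[\epsilon,\cdot\,]$ is admissible, and the resulting map
$\wt\psi\colon p^!i^!E\to E|_U$ is an isomorphism of Lie algebroids. It is
equivariant for every action by Lie algebroid automorphisms preserving $N$ and
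$\epsilon$.
\end{theorem}

\begin{proof}
By the Leibniz rule, $D$ is given by \eqref{eq:D} with $c_{jk}=[e_j,e_k]$, so it
is admissible. By the Jacobi identity, the maps $\Lambda_t$ are Lie algebroid
automorphisms for $t>0$. Hence pull-back by $\Lambda_t$ commutes with the
differential for $t>0$, and by smoothness also for $t=0$. Both components of
\eqref{eq:iso} are thus Lie algebroid morphisms, and so is \eqref{eq:iso}
itself. Equivariance is part of Theorem \ref{th:anchored}.
\end{proof}

\section{Dirac manifolds}\label{sec:dirac}

\subsection{Dirac structures}
Fix a closed $3$-form $\eta$ on $M$. The bundle $\T M=TM\oplus T^*M$ carries its
natural symmetric pairing and the bracket
\begin{equation}\label{eq:courant}
\Cour{X+\alpha,\,Y+\beta}=\L_X(Y+\beta)-\iota_Y(\d\alpha+\iota_X\eta).
\end{equation}
A \emph{Dirac structure} relative to $\eta$ is a Lagrangian subbundle
$E\subseteq\T M$ whose sections are closed under \eqref{eq:courant}. It is a Lie
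algebroid, anchored by the projection to $TM$. For a $2$-form $\omega$, we put
\[ E^\omega=\{v+\mu+\iota_v\omega:\ v+\mu\in E\}, \]
a Dirac structure relative to $\eta+\d\omega$. For $f\colon Q\to M$ transverse
to the anchor, the pull-back Dirac structure, relative to $f^*\eta$, is the
image of the anchored vector bundle $f^!E$ under
\begin{equation}\label{eq:pb}
f^!E\to\T Q,\qquad (v,\,w+\mu)\mapsto v+f^*\mu.
\end{equation}
It is again denoted by $f^!E$. A diffeomorphism $f$ has a natural lift $\T f$,
which takes $f^!E$ to $E$.

\subsection{Normal form theorem}
The following is \cite[Theorem 5.1]{BLM}.

\begin{theorem}\label{th:dirac}
Let $N$ be a transversal for a Dirac structure $E$ relative to $\eta$. Let
$\epsilon=X+\alpha\in\Gamma(E)$ vanish along $N$, with $X$ Euler-like, and let
$\psi\colon\nu_N\to U$ be the tubular neighborhood embedding of $X$. Then
\[ \omega=\int_0^1\kappa_s^*\psi^*(\d\alpha+\iota_X\eta)\ \frac{ds}{s} \]
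is a smooth $2$-form with $\d\omega=\psi^*\eta-p^*i^*\eta$, and $\T\psi$ takes
$(p^!i^!E)^\omega$ onto $E|_U$.

If a Lie group acts properly on $M$, preserving $\eta$, $E$ and $N$, then
$\epsilon$ can be chosen invariant. For invariant $\epsilon$, the form $\omega$
is invariant and $\T\psi$ is equivariant.
\end{theorem}

\begin{proof}
Identify $U$ with $\nu_N$, and put $\theta=\d\alpha+\iota_X\eta$. Since
$\epsilon|_N=0$, we have $\kappa_0^*\theta=0$, so $\omega$ is smooth. Since
$\d\theta=\L_X\eta$, we have
$\d\omega=\int_0^1\frac{d}{ds}\kappa_s^*\eta\,ds=\eta-\kappa_0^*\eta$.

By \eqref{eq:courant}, the derivation $\Cour{\epsilon,\cdot\,}$ of $\T M$ is
$\L_X-C$, where $C(v+\mu)=\iota_v\theta$. It preserves $E$, and its flow
restricts there to the flow $\Lambda_t$ of Theorem \ref{th:la}. For
$\xi=v+\mu\in E|_U$, write $\Lambda_t\xi=T\kappa_t(v)+\mu_t$. The flow of $\L_X$
is $\T\kappa_t$, so the cotangent part of \eqref{eq:vc} reads
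\[ \kappa_t^*\mu_t=\mu-\iota_v\int_t^1\kappa_s^*\theta\ \frac{ds}{s}. \]
Letting $t\to0$, we obtain
\[ \xi=(v+\kappa_0^*\mu_0)+\iota_v\omega. \]
The term in parentheses is the image of $\xi$ under the isomorphism
\eqref{eq:iso} followed by \eqref{eq:pb}. As $\xi$ runs through $E|_U$, this
term runs through the Dirac structure $p^!i^!E$. Hence
$E|_U=(p^!i^!E)^\omega$.

The statements on group actions follow from Lemma \ref{lem:eps} and Theorem
\ref{th:euler}.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{th:anchored}(b) and \ref{th:dirac} apply unchanged
to complex bundles with anchor in $T_\C M$, provided that $X$ is real. One takes
$\ell$ and the connection on $E$ to be complex linear. So Theorem
\ref{th:dirac} also holds for complex Dirac structures and sections $\epsilon$
with real vector part. These real and complex versions are the input for the
normal forms of Poisson and generalized complex structures in
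\cite[Sections 6 and 7]{BLM}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBLM}
F.~Bischoff, H.~Bursztyn, H.~Lima and E.~Meinrenken, \emph{Deformation spaces
and normal forms around transversals}, Compos. Math. \textbf{156} (2020),
697--732.

\bibitem{Bl}
C.~Blohmann, \emph{Removable presymplectic singularities and the local splitting
of Dirac structures}, arXiv:1410.5298.

\bibitem{BLM}
H.~Bursztyn, H.~Lima and E.~Meinrenken, \emph{Splitting theorems for Poisson and
related structures}, J. Reine Angew. Math. \textbf{754} (2019), 281--312;
arXiv:1605.05386.

\bibitem{Cr}
M.~Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms,
and characteristic classes}, Comment. Math. Helv. \textbf{78} (2003), 681--721.

\bibitem{CF}
M.~Crainic and R.~L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of
Math. (2) \textbf{157} (2003), 575--620.

\bibitem{Du}
J.-P. Dufour, \emph{Normal forms for Lie algebroids}, Banach Center Publ.
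\textbf{54} (2001), 35--41.

\bibitem{Fe}
R.~L. Fernandes, \emph{Lie algebroids, holonomy and characteristic classes},
Adv. Math. \textbf{170} (2002), 119--179.

\bibitem{Fr}
P.~Frejlich, \emph{Submersions by Lie algebroids}, arXiv:1807.08382.

\bibitem{FM1}
P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{The normal form theorem around Poisson
transversals}, Pacific J. Math. \textbf{287} (2017), 371--391.

\bibitem{FM2}
P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{On dual pairs in Dirac geometry},
Math. Z. \textbf{289} (2018), 171--200.

\bibitem{Ga}
H.~Gao, \emph{A remark on Euler-like vector fields}, arXiv:2504.12227.

\bibitem{GR}
J.~Grabowski and M.~Rotkiewicz, \emph{Higher vector bundles and multi-graded
symplectic manifolds}, J. Geom. Phys. \textbf{59} (2009), 1285--1305.

\bibitem{HH}
A.~R. Haj Saeedi Sadegh and N.~Higson, \emph{Euler-like vector fields,
deformation spaces and manifolds with filtered structure}, Doc. Math.
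\textbf{23} (2018), 293--325.

\bibitem{Ka}
M.~Kankaanrinta, \emph{Some basic results concerning $G$-invariant Riemannian
metrics}, J. Lie Theory \textbf{18} (2008), 243--251.

\bibitem{Ma}
K.~Mackenzie, \emph{General theory of Lie groupoids and Lie algebroids}, London
Math. Soc. Lecture Note Ser. 213, Cambridge University Press, 2005.

\bibitem{Me}
E.~Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic
embeddings}, arXiv:2001.10518.

\bibitem{Va}
A.~Yu. Vaintrob, \emph{Lie algebroids and homological vector fields}, Russian
Math. Surveys \textbf{52} (1997), 428--429.

\bibitem{We83}
A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential
Geom. \textbf{18} (1983), 523--557.

\bibitem{We00}
A.~Weinstein, \emph{Almost invariant submanifolds for compact group actions},
J. Eur. Math. Soc. \textbf{2} (2000), 53--86.

\end{thebibliography}
\end{document}
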